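\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FS}{\mathrm{FS}}

\title{A short proof of the inverse theorem for sets with few subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of $n$ positive reals always has more than $n^2/2$ distinct subset sums. Carpenter, Defant, and Kravitz showed that if it has at most $Cn^2$, then deleting $O_C(1)$ elements and rescaling turns it into a set of positive integers with sum $O_C(n^2)$. Their argument relies on the Freiman--Ruzsa Theorem, Ungar's theorem on directions, and the geometry of numbers. We give a short proof from first principles, with the bounds $O(C)$ and $O(C^3n^2)$. The same ideas describe sets with $o(n^3)$ subset sums and give a quick proof of the companion result in $\RR^d$.
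\end{abstract}

\maketitle

\section{Introduction}

\subsection{Inverse theorems for subset sums}
Given a finite set $A$ in an abelian group, write $\sigma(A)$ for the sum of its elements and
$$\FS(A):=\{\sigma(B): B\subseteq A\}$$
for its set of \emph{subset sums}. When $A$ consists of $n$ positive reals, one has the classical bound
\begin{equation}\label{eq:classical}
|\FS(A)|\geq\binom{n+1}{2}+1.
\end{equation}
For $n\geq4$, the extremal sets are the \emph{homogeneous arithmetic progressions} $\{r,2r,\ldots,nr\}$; see Nathanson~\cite{N95}. Carpenter, Defant, and Kravitz~\cite{CDK} investigated how much of this rigidity survives away from the minimum. They classified the sets that exceed \eqref{eq:classical} by at most $n-4$, and Chen~\cite{Chen} has since treated an excess of $n+O(1)$ for large $n$. The main inverse theorem of \cite{CDK}, which is our subject, describes the sets that exceed \eqref{eq:classical} by an arbitrary constant factor.

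The proof in \cite{CDK} travels through higher dimensions. The Freiman--Ruzsa Theorem places part of $A$ in a generalized arithmetic progression (GAP) of bounded rank. After an iterative cleaning procedure, this part is lifted to a lattice, where a result resting on Ungar's theorem shows that it has many subset sums. A lattice point count then forces the GAP to collapse to rank $1$. Our purpose is to reach rank $1$ directly. The reason that this is possible is that \emph{every finite subgroup of a circle is cyclic}.

\subsection{Main results}
We prove \cite[Theorem 1.2]{CDK} in the following explicit form.

\begin{theorem}\label{thm:main}
Let $C>0$, and let $A$ be a set of $n\geq1$ positive reals with $|\FS(A)|\leq Cn^2$. Then there are a real $r>0$ and a partition $A=A_1\sqcup A_2$ with $A_1\subseteq r\cdot\ZZ_{>0}$ such that
$$\sigma(A_1)/r\leq 10^5C^3n^2\quad\text{and}\quad |A_2|\leq1000C.$$
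If $n$ is sufficiently large in terms of $C$, then one can instead arrange that
$$\sigma(A_1)/r\ll_C n^2\quad\text{and}\quad |A_2|\leq\lfloor 2C-1\rfloor.$$
\end{theorem}

The original statement has unspecified functions of $C$ in place of $10^5C^3$ and $1000C$. The bound $\lfloor 2C-1\rfloor$ is best possible; in \cite{CDK} it takes an additional argument, whereas here it comes from adjusting one parameter. That additional argument also yields an exact threshold for $|\FS(A)|$ \cite[Theorem 4.8]{CDK}, which we do not reprove.

The heart of our proof is the next statement, which remains useful far beyond the quadratic range.

\begin{theorem}\label{thm:local}
Let $m,n$ be positive integers with $n\geq4m$, and let $A$ be a set of $n$ positive reals with $|\FS(A)|\leq m^3/8$. Then at least $n-3m$ elements of $A$ lie in a homogeneous arithmetic progression of length at most $2|\FS(A)|/m$.
\end{theorem}

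It is asked in \cite[Section 5.2]{CDK} whether $|\FS(A)|\leq Cn^\kappa$ forces most of $A$ into a small GAP of rank at most $\lfloor\kappa\rfloor-1$, and $\kappa=2.01$ is one of the two cases singled out there. Taking $m$ to be a small multiple of $n$ gives a positive answer for all $2<\kappa<3$, with a progression of length $O(Cn^{\kappa-1})$. The exponent $3$ cannot be raised: For irrational $\alpha>0$, the set $\{\alpha+1,\ldots,\alpha+n\}$ has $O(n^3)$ subset sums, and no two of its elements have rational ratio.

Our proof of Theorem~\ref{thm:main} has no need for the higher-dimensional result \cite[Theorem 1.3]{CDK}. That result is interesting in its own right, however, and it too follows quickly from our first lemma.

\begin{theorem}\label{thm:Rd}
Let $d$ be a positive integer, and let $0<\varepsilon<1$. If $A\subseteq\RR^d$ has $n$ elements and every proper linear subspace misses at least $\varepsilon n$ of them, then $|\FS(A)|\gg_d\varepsilon^{d-1}n^{d+1}$.
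\end{theorem}

The proofs below invoke no outside results, but they draw on earlier ideas. Counting subset sums modulo an element of the set is a known way to show growth; see Conlon, Fox, and Pham~\cite[Section 2]{CFP}. The closest precedent for Theorem~\ref{thm:local} is due to Chen~\cite[Theorem 3.2]{Chen}, who determined the large $n$-element sets whose greatest element $a$ contributes only $n+O(1)$ new subset sums. Chen also finds a finite subgroup of $\RR/a\ZZ$, using Kneser's theorem and a theorem of DeVos, Goddyn, Mohar, and \v{S}\'amal~\cite{DGMS}. We show that passing to the circle handles the whole subcubic range, and we prove the required fact about groups by a direct averaging argument. Our last step streamlines the count of disjoint translates in \cite[Lemma 4.7]{CDK}.

\subsection{Notation and terminology}
The expressions $f=O(g)$, $f\ll g$, and $g\gg f$ all mean that $|f|$ is at most a constant times $g$, where the constant depends only on the parameters shown as subscripts. The indicator function of a set $S$ is $1_S$. For a subset $S$ and elements $a_1,\ldots,a_j$ of an abelian group $G$, we write $S\bmod(a_1,\ldots,a_j)$ for the image of $S$ in $G/(\ZZ a_1+\cdots+\ZZ a_j)$, and we omit the parentheses when $j=1$.

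\subsection{Outline}
Section~\ref{sec:growth} contains the basic growth inequality. We deduce Theorems~\ref{thm:local} and~\ref{thm:main} in Section~\ref{sec:main} and, independently, Theorem~\ref{thm:Rd} in Section~\ref{sec:Rd}. Section~\ref{sec:open} lists two remaining questions.

\section{Growth from residue classes}\label{sec:growth}

In this section we record that adjoining an element $a$ creates a new sum in every residue class modulo $a$ that is already occupied (compare \cite[Section 2]{CFP} and \cite[Section 2]{CDK}).

\begin{lemma}\label{lem:growth}
Let $S$ be a finite subset of an abelian group, and let $a_1,\ldots,a_m$ be elements of infinite order, not necessarily distinct. Then
$$|S+\{0,a_1\}+\cdots+\{0,a_m\}|\geq|S|+\sum_{i=1}^m|S\bmod a_i|.$$
\end{lemma}

\begin{proof}
Each coset of $\ZZ a_1$ that meets $S$ contains some $s\in S$ with $s+a_1\notin S$, because $S$ is finite. This proves the case $m=1$. The general case follows by iteration, since every intermediate sumset contains $S$.
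\end{proof}

For example, if $0<a_1<\cdots<a_n$ are reals, then $0,a_1,\ldots,a_{i-1}$ are distinct modulo $a_i$. Adjoining $a_i$ to $\{a_1,\ldots,a_{i-1}\}$ therefore creates at least $i$ new subset sums, which proves \eqref{eq:classical}.

\section{Stability in the quadratic range}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. The plan is as follows. By Lemma~\ref{lem:growth}, there is a large element $a\in A$ modulo which the bulk of $A$ has only $O(Cn)$ subset sums. A set with so few subset sums lies mostly in a subgroup of order $O(Cn)$, and a finite subgroup of $\RR/a\ZZ$ lifts to a homogeneous arithmetic progression. The part $A'$ of $A$ in this progression already has $\gg n^2$ subset sums, so $\FS(A)$ has room for only $O(C)$ disjoint translates of $\FS(A')$. This controls the remaining elements.

\subsection{Finding a subgroup}

Up to the values of the constants, the next lemma is a weak form of \cite[Theorem 1.5]{DGMS}, and it admits a much shorter proof. We use a greedy process, following Erd\H{o}s and Heilbronn~\cite{EH}, to find a set that is almost invariant under many translations. We then make it exactly invariant by taking a majority vote, in the spirit of the self-correction argument of Blum, Luby, and Rubinfeld~\cite{BLR}.

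\begin{lemma}\label{lem:subgroup}
Let $m$ be a positive integer, and let $B$ be a finite subset of an abelian group $G$ with $|B|\geq3m$ and $|\FS(B)|\leq m^2/8$. Then some subgroup of order at most $2|\FS(B)|$ contains at least $|B|-2m$ elements of $B$.
\end{lemma}

\begin{proof}
Start with any $m$-element set $B_0\subseteq B$. As long as some element of $B\setminus B_0$ would increase $|\FS(B_0)|$ by more than $m/8$, add it to $B_0$. Since $|\FS(B)|\leq m^2/8$, the process stops within $m$ steps. At that point, set $S:=\FS(B_0)$ and $T:=B\setminus B_0$, so that $|S|\geq m$ and $|T|\geq|B|-2m\geq m$. For each $t\in T$ we have $|(S+t)\setminus S|\leq m/8$, and hence
\begin{equation}\label{eq:almost}
|S\setminus(S-t)|=|(S-t)\setminus S|\leq m/8.
\end{equation}

Consider the finitely supported function $f\colon G\to[0,1]$ given by
$$f(x):=\frac{|S\cap(x+T)|}{|T|}=\frac1{|T|}\sum_{t\in T}1_{S-t}(x).$$
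In the first expression, replacing $x$ by $x+t$ has the same effect as replacing $S$ by $S-t$. Thus \eqref{eq:almost} and $|T|\geq m$ give
\begin{equation}\label{eq:step}
|f(x+t)-f(x)|\leq1/8\quad\text{for all $x\in G$ and $t\in T$}.
\end{equation}
The second expression and \eqref{eq:almost} give $\sum_{y\in G}|f(y)-1_S(y)|\leq m/4$. Consequently,
\begin{equation}\label{eq:typical}
\text{every set of at least $m$ points contains some $y$ with $|f(y)-1_S(y)|\leq1/4$.}
\end{equation}

Applying \eqref{eq:typical} to $x+T$ and then using \eqref{eq:step}, we find that every $x\in G$ satisfies $f(x)\leq3/8$ or $f(x)\geq5/8$. By \eqref{eq:step}, a step from $x$ to $x+t$ cannot cross this gap in either direction. Therefore
$$X:=\{x\in G:f(x)>1/2\}$$
satisfies $X+t=X$ for all $t\in T$. Applying \eqref{eq:typical} to $S$ shows that $X$ is nonempty, so $X$ contains a coset of the subgroup $H$ generated by $T$. Finally,
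\[
|H|\leq|X|\leq2\sum_{x\in G}f(x)=2|S|\leq2|\FS(B)|.\qedhere
\]
\end{proof}

We now apply this lemma in a circle.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $B$ consist of the $n-m\geq3m$ smallest elements of $A$. Lemma~\ref{lem:growth}, applied to $\FS(B)$ and the $m$ elements of $A\setminus B$, provides some $a\in A\setminus B$ with
$$|\FS(B)\bmod a|\leq|\FS(A)|/m\leq m^2/8.$$
The elements of $B$ lie strictly between $0$ and $a$, so they remain distinct in $\RR/a\ZZ$. By Lemma~\ref{lem:subgroup}, at least $n-3m$ of them map into a subgroup of some order $q\leq2|\FS(A)|/m$. Each such element $b$ satisfies $qb\in a\ZZ$ and $0<b<a$, so it belongs to $\{a/q,2a/q,\ldots,a\}$.
\end{proof}

\subsection{From most elements to all but a few}

The next lemma handles the elements outside the progression. As in \cite[Lemma 4.7]{CDK}, we count disjoint translates. A single extremal choice, reminiscent of Ruzsa's covering argument~\cite{Ruzsa}, removes both the elements that are too large and those with unsuitable denominators.

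\begin{lemma}\label{lem:global}
Let $A$ be a finite set of positive reals, and let $A'\subseteq A$ be a nonempty set of integers. Put $L:=\sigma(A')$ and $K:=|\FS(A)|/|\FS(A')|$. Then there are a positive integer $D\leq K$ and a partition $A=A_1\sqcup A_2$ such that
$$A_1\subseteq D^{-1}\cdot\ZZ_{>0},\qquad\sigma(A_1)\leq3KL,\qquad|A_2|\leq K-1.$$
\end{lemma}

\begin{proof}
Call two reals \emph{close} if their difference is an integer of absolute value at most $L$, and call a set \emph{separated} if no two distinct elements are close. If $Y\subseteq\FS(A\setminus A')$ is separated, then the translates $y+\FS(A')$ for $y\in Y$ are disjoint subsets of $\FS(A)$, so $|Y|\leq K$.

Choose a largest set $A_2\subseteq A\setminus A'$ such that $\FS(A_2)$ contains a separated set $Y$ of size $|A_2|+1$. (The empty set qualifies, with $Y=\{0\}$.) Then $|A_2|\leq K-1$. Put $A_1:=A\setminus A_2$ and $R:=A_1\setminus A'$, and let $D:=|Y\bmod1|\leq K$.

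Let $x\in R$. For each $y\in Y$, the number $x+y$ is close to some element of $Y$, since otherwise we could add $x$ to $A_2$ and $x+y$ to $Y$. Taking $y=\max Y$ shows that $x\leq L$. Letting $y$ vary shows that translation by $x$ permutes the $D$ elements of $Y\bmod1$. Their sum in $\RR/\ZZ$ is unchanged by this permutation, so $Dx\in\ZZ$. Hence $A_1\subseteq D^{-1}\cdot\ZZ_{>0}$.

The partial sums of $R$, in any order, climb from $0$ to $\sigma(R)$ in steps of size at most $L$. They therefore meet the real interval $[2jL,(2j+1)L)$ for each integer $0\leq j\leq\sigma(R)/(2L)$. Choosing one partial sum from each of these intervals gives a separated subset of $\FS(A\setminus A')$ with more than $\sigma(R)/(2L)$ elements. Thus $\sigma(R)<2KL$, and $\sigma(A_1)=L+\sigma(R)\leq3KL$.
\end{proof}

It remains only to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\varepsilon\leq1/5$, and suppose for now that $n\geq8C\varepsilon^{-3}$. Since $C>1/2$ by \eqref{eq:classical}, we have $\varepsilon n\geq100$. Hence $m:=\lceil\varepsilon n\rceil$ satisfies $4m\leq n$ and $3m\leq4\varepsilon n$, as well as $Cn^2\leq m^3/8$. By Theorem~\ref{thm:local}, we may dilate $A$ so that it contains a set $A'$ of at least $(1-4\varepsilon)n$ positive integers, each at most $2Cn/\varepsilon$. In the notation of Lemma~\ref{lem:global}, we have
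$$L\leq\frac{2Cn^2}{\varepsilon}\quad\text{and}\quad K\leq\frac{2C}{(1-4\varepsilon)^2},$$
where the second bound uses \eqref{eq:classical} for $A'$. With $r:=1/D$, the lemma gives a partition $A=A_1\sqcup A_2$ such that
$$A_1\subseteq r\cdot\ZZ_{>0},\qquad\sigma(A_1)/r\leq3K^2L,\qquad|A_2|\leq K-1.$$

For the first assertion, take $\varepsilon:=1/5$. If $n\geq1000C$, then we obtain $\sigma(A_1)/r\leq75000C^3n^2$ and $|A_2|\leq50C$. If $n<1000C$, then we simply take $A_2:=A$.

For the second assertion, take $\varepsilon=\varepsilon(C)$ so small that $2C/(1-4\varepsilon)^2<\lfloor2C\rfloor+1$. For $n\geq8C\varepsilon^{-3}$, we obtain $\sigma(A_1)/r\ll_Cn^2$ and $|A_2|<\lfloor2C\rfloor$, as required.
\end{proof}

\section{Subset sums in $\RR^d$}\label{sec:Rd}

In this section we prove Theorem~\ref{thm:Rd}. The argument in \cite{CDK} projects along lines and uses Ungar's theorem to limit the resulting collisions. We instead apply Lemma~\ref{lem:growth} $d$ times, which amounts to reducing modulo a lattice. Collisions are then limited by the familiar device of choosing a basis of maximal determinant.

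\begin{proof}[Proof of Theorem~\ref{thm:Rd}]
We may assume that $n>d$. Consider the tuples $(a_0,a_1,\ldots,a_d)$ of distinct elements of $A$ in which $a_1,\ldots,a_d$ form a basis. Choosing $a_1,\ldots,a_d,a_0$ in turn, we see that there are at least $(n-1)(\varepsilon n)^{d-1}(n-d)$ of them. Call such a tuple \emph{good} if all coordinates of $a_0$ in this basis have absolute value at most $1$. By Cramer's rule, permuting the entries of a tuple to maximize $|\det(a_1,\ldots,a_d)|$ makes it good. Hence there are $\gg_d\varepsilon^{d-1}n^{d+1}$ good tuples. In a uniformly random partition $A=B_0\sqcup\cdots\sqcup B_d$, each of them lies in $B_0\times\cdots\times B_d$ with probability $(d+1)^{-d-1}$. Fix a partition for which this product contains $\gg_d\varepsilon^{d-1}n^{d+1}$ good tuples.

For $0\leq j\leq d$, let $S_j:=\FS(A\setminus(B_1\cup\cdots\cup B_j))$, so that $S_{j-1}=S_j+\FS(B_j)$ when $j\geq1$. Given $a_1,\ldots,a_{j-1}$, any vector outside their real span has infinite order in $\RR^d/(\ZZ a_1+\cdots+\ZZ a_{j-1})$. Applying Lemma~\ref{lem:growth} in this group gives
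$$|S_{j-1}\bmod(a_1,\ldots,a_{j-1})|\geq\sum_{a_j\in B_j\setminus\operatorname{span}(a_1,\ldots,a_{j-1})}|S_j\bmod(a_1,\ldots,a_j)|.$$
Since $S_0=\FS(A)$ and $S_d\supseteq B_0$, these inequalities combine to give
$$|\FS(A)|\geq\sum_{\substack{(a_1,\ldots,a_d)\in B_1\times\cdots\times B_d\\ \text{a basis}}}|B_0\bmod(a_1,\ldots,a_d)|.$$
For a fixed basis, each coset of $\ZZ a_1+\cdots+\ZZ a_d$ contains at most $3^d$ vectors whose coordinates all have absolute value at most $1$. The right-hand side is therefore at least $3^{-d}$ times the number of good tuples in $B_0\times\cdots\times B_d$.
\end{proof}

\section{Further directions}\label{sec:open}

\subsection{The dependence on $C$}
Let $C\geq2$ be an integer, and let $n$ be large. The set $\{(C-1)n+1,\ldots,Cn\}$ has at most $Cn^2$ subset sums. After deleting $O_C(1)$ elements, it still contains two consecutive integers, which forces $r\leq1$ and $\sigma(A_1)/r\gg Cn^2$. The optimal constant in the bound for $\sigma(A_1)/r$ in Theorem~\ref{thm:main} thus has order between $C$ and $C^3$. Is $C$ the correct order?

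\subsection{Cubically many subset sums}
Our argument does not address the case $\kappa\geq3$ of the question from \cite[Section 5.2]{CDK}. In that range, reducing modulo one element can leave quadratically many subset sums, and no subgroup need appear. It would be interesting to know whether reducing modulo several elements, as in Section~\ref{sec:Rd}, can produce a GAP of the predicted rank.

\end{document}
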